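\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ra}{\rightarrow}

\title[Rational points on quartic surfaces]{Density of rational points
on quartic surfaces over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By counting equations, we give a short proof of the theorem of Hassett and
Tschinkel that a non-isotrivial K3 surface of N\'eron-Severi rank one over a
complex function field can have Zariski dense rational points. The proof
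also works for function fields over $\bar{\bQ}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Consider a smooth projective variety with trivial canonical class, over a
number field or the function field of a curve. Its rational points are
expected to become Zariski dense after a finite extension of the ground field
\cite{Ca}. For K3 surfaces over number fields, this is known in the presence
of an elliptic fibration or an infinite automorphism group \cite{BT}. Neither
structure exists when the geometric N\'eron-Severi rank is one. Hassett and
Tschinkel showed that, over function fields, density can hold all the same:

\begin{theo}[{\cite[Theorem 1]{HT}}]
\label{theo:main}
For every complex curve $B$, there are non-isotrivial K3 surfaces $X$ over
$F=\bC(B)$ such that $X_{\bar F}$ has N\'eron-Severi rank one and $X(F)$ is
Zariski dense in $X$.
\end{theo}

We deduce this from a more precise statement.

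\begin{theo}
\label{theo:explicit}
Let $k$ be an algebraically closed field of characteristic zero, and let
$\{g=0\}\subset\bP^3_k$ be any smooth quartic surface of N\'eron-Severi rank
one. Then
$$
x^3y+y^3z+z^3w+w^3x+3x^2w^2=t\,g(x,y,z,w)
$$
defines a non-isotrivial K3 surface over $k(t)$, of geometric N\'eron-Severi
rank one, whose $k(t)$-rational points are Zariski dense.
\end{theo}

In particular, there are examples over $\bar{\bQ}(B)$, a case that the method
of \cite{HT} does not reach (see Remark 11 there).

The overall plan comes from \cite{HT}: in a pencil of K3 surfaces, one shows
that smooth rational curves in the fibers are limits of sections, and then
that there are too many such curves for the sections to lie on a surface. In
\cite{HT} the first step is a smoothing argument for nodal curves. It requires
the rational curve to have normal bundle $\cO(-1)^{\oplus 2}$ in the total
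space, which is obtained from a Kodaira-Spencer computation when the pencil is
transverse to a Noether-Lefschetz divisor. The second step uses infinitely many
such divisors, constructed through lattice embeddings, the Torelli theorem and
surjectivity of the period map, and then the Baire category theorem.

Our observation is that transversality is unnecessary. If the generic fiber has
rank one, then \emph{every} smooth rational curve in a smooth fiber is a limit
of sections, by a comparison of $4d+2$ equations with $4d+6$ unknowns. We may
therefore take all the curves in a single fiber, and write this fiber down.
None of the tools in the previous paragraph is needed.

Several other ideas are borrowed. Clemens \cite{Cl} used one quartic surface
with infinitely many rational curves to produce curves on quintic threefolds.
Playing a lower bound for the dimension of a space of maps against the rigidity
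of rational curves on a K3 surface is a familiar device; see \cite{BHT}. The
construction of curves on a quartic by projection from a line and the tangent
process is classical; compare \cite{HarT}. Finally, the preprint \cite{Ka}
announces rank one examples of degree $22$ with dense points, over function
fields and even over number fields. It combines a different parameter count
with Mukai's models, the results of \cite{BT}, and the Mordell conjecture for
function fields. We do not use it; the number field problem is described as
open in \cite{Go}.

Sections~\ref{sect:quartic} and~\ref{sect:pencil} collect what we need about
quartic surfaces and their pencils. The count of equations is in
Section~\ref{sect:deform}, and the theorems are proved in
Section~\ref{sect:examples}. Section~\ref{sect:limit} describes the scope of
the method.

\section{Quartic surfaces}
\label{sect:quartic}

From now on, $k$ is an algebraically closed field of characteristic zero. The
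\emph{rank} of a surface means its geometric N\'eron-Severi rank. A smooth
quartic in $\bP^3$ is a K3 surface, so its Picard and N\'eron-Severi groups
agree. We quote three standard facts.

\begin{enumerate}
\item[(A)] The N\'eron-Severi group of a smooth projective variety is unchanged
by an extension of algebraically closed fields. In a smooth projective family
over a smooth connected curve, the rank of the generic fiber is at most that of
any closed fiber \cite[Propositions 3.1 and 3.6]{MP}.
\item[(B)] Smooth quartics of rank one exist over $k$. For $k=\bC$, which is all
that Theorem~\ref{theo:main} requires, this is the Noether-Lefschetz theorem
\cite{GH}. In general, one can take a quartic defined over $\bQ$ \cite{Te,vL}.
\item[(C)] Smooth quartics are stable \cite[Proposition 4.2]{GIT}. Thus, on the
affine variety of smooth quartic surfaces, the $\mathrm{PGL}_4$-invariant
regular functions separate orbits.
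\end{enumerate}

\begin{lemm}
\label{lemm:rigid}
A smooth quartic surface contains only finitely many smooth rational curves of
each degree. If it has rank one, it contains none.
\end{lemm}

\begin{proof}
By adjunction, such a curve has self-intersection $-2$. Its normal bundle has
no nonzero sections, so it is an isolated point of the Hilbert scheme of curves
of that degree and genus zero on the surface, which is of finite type. In rank
one, every curve is numerically proportional to the hyperplane class, and
cannot have negative self-intersection.
\end{proof}

\begin{prop}
\label{prop:special}
The form
\begin{equation}
\label{eq:f}
f=x^3y+y^3z+z^3w+w^3x+3x^2w^2
\end{equation}
defines a smooth surface $S\subset\bP^3_k$ containing infinitely many smooth
rational curves.
\end{prop}

\begin{proof}
The partial derivatives of $f$ reduce modulo $3$ to $w^3,x^3,y^3,z^3$. Their
common zero scheme is proper over $\bZ$ and empty modulo $3$, hence empty in
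characteristic zero. So $S$ is smooth. On $S$ we have
$$
\frac{z}{x}=-\frac{x^2y+w^3+3xw^2}{y^3+z^2w},
$$
and the four forms in this identity have no common zero in $\bP^3$. Thus $z/x$
is a morphism $S\ra\bP^1$. Each rational section of it extends to a section,
whose image is a smooth rational curve, and distinct sections have distinct
images. Setting $x=1$, we are reduced to finding infinitely many solutions
$(y,w)\in k(z)^2$ of the cubic equation
$$
G(y,w):=y+zy^3+z^3w+w^3+3w^2=0.
$$

We construct solutions $(y_n,w_n)$ in the local ring $A=k[z]_{(z)}$, starting
from $(y_0,w_0)=(0,0)$. At $(y_n,w_n)$, the derivative
$\partial G/\partial y=1+3zy_n^2$ is a unit, so the tangent line has the form
$y=\alpha w+\beta$ with $\alpha,\beta\in A$. The polynomial
$$
G(\alpha w+\beta,w)=(1+z\alpha^3)w^3+3(1+z\alpha^2\beta)w^2+\cdots
$$
is divisible by $(w-w_n)^2$, and its remaining root is
$$
w_{n+1}=-2w_n-3\,\frac{1+z\alpha^2\beta}{1+z\alpha^3}\in A.
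$$
Put $y_{n+1}=\alpha w_{n+1}+\beta$. At $z=0$ the recursion reads
$w_{n+1}(0)=-2w_n(0)-3$. Hence $w_n(0)=(-2)^n-1$, and the solutions are
pairwise distinct.
\end{proof}

\section{Pencils of quartic surfaces}
\label{sect:pencil}

Let $S_0=\{f=0\}$ and $S_\infty=\{g=0\}$ be any two smooth quartics over $k$
such that
\begin{equation}
\label{eq:hyp}
\text{$S_0$ contains a smooth rational curve and $S_\infty$ has rank one.}
\end{equation}
Consider the family
$$
\pi:\cS=\{f=tg\}\subset\bP^3\times\bA^1\longrightarrow\bA^1,
$$
and write $X$ for its generic fiber, a quartic over $K=k(t)$. Sections of $\pi$
correspond to points of $X(K)$. Recall that $X$ is \emph{isotrivial} if
$X_{\bar K}\simeq T_{\bar K}$ for some surface $T$ over $k$.

\begin{lemm}
\label{lemm:generic}
The surface $X$ is a non-isotrivial K3 surface of rank one.
\end{lemm}

\begin{proof}
The member $S_\infty$ of the pencil is smooth of rank one. So $X$ is smooth,
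and it has rank one by (A).

By Lemma~\ref{lemm:rigid}, $S_0\not\simeq S_\infty$, so (C) provides an
invariant $J$ with $J(S_0)\ne J(S_\infty)$. These are the values of
$J(X)\in k(t)$ at $0$ and $\infty$; hence $J(X)\notin k$. If
$X_{\bar K}\simeq T_{\bar K}$, then the hyperplane bundle of $X_{\bar K}$ comes
from $T$, by (A). This makes $X_{\bar K}$ projectively equivalent to a quartic
defined over $k$, and forces $J(X)\in k$.
\end{proof}

\section{Deforming rational curves to sections}
\label{sect:deform}

\begin{prop}
\label{prop:limit}
Under assumption \eqref{eq:hyp}, every smooth rational curve
$\ell\subset S_0=\pi^{-1}(0)$ lies in the Zariski closure of the union of the
sections of $\pi$.
\end{prop}

\begin{proof}
Let $d=\deg\ell$. Quadruples $\phi(s)$ of polynomials of degree at most $d$
form an affine space of dimension $4d+4$. Let $V$ be the open subscheme of
those defining a closed embedding $\bP^1\hookrightarrow\bP^3$ of degree $d$.
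Let $W\subset V\times\bA^2$ be the closed set of triples $(\phi,a,b)$ with
\begin{equation}
\label{eq:W}
\deg g(\phi(s))\le 4d-1,\qquad f(\phi(s))=(as+b)\,g(\phi(s)).
\end{equation}
The first condition is a single equation, saying that
$\phi(\infty)\in S_\infty$. When it holds, the second is an equality of
polynomials of degree at most $4d$, and amounts to $4d+1$ equations. Therefore
every irreducible component of $W$ has dimension at least
$$
(4d+6)-(4d+2)=4.
$$

On the other hand, $W_0=W\cap\{a=b=0\}$ has dimension at most $3$. Indeed, it
consists of those $\phi\in V$ with $\phi(\bP^1)\subset S_0$ and
$\phi(\infty)\in S_\infty$. By Lemma~\ref{lemm:rigid}, there are finitely many
possible curves $\phi(\bP^1)$, and none of them lies in $S_\infty$; so there
are finitely many possible points $\phi(\infty)$. The curve and the point
determine $\phi$ up to the three-parameter group of substitutions
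$\phi(s)\mapsto\gamma\,\phi(\alpha s+\beta)$.

Since $\ell$ meets $S_\infty$, it has a parametrization $\phi_0$ with
$r_0=(\phi_0,0,0)\in W_0$. Let $R$ be an irreducible component of $W$
through $r_0$.

We claim that $a$ is not identically zero on $R$. Suppose it is. Then $b$ is
not identically zero on $R$, because $\dim R>\dim W_0$. As $b(r_0)=0$, the map
$b:R\ra\bA^1$ is nonconstant, hence dominant. So $R$ has a $\bar K$-point of
the form $(\phi,0,t)$. By \eqref{eq:W}, this $\phi$ embeds $\bP^1_{\bar K}$ in
$X_{\bar K}$. But $X_{\bar K}$ has rank one, contradicting
Lemma~\ref{lemm:rigid} over $\bar K$.

By \eqref{eq:W} again, there is a morphism
$$
e:R\times\bA^1\ra\cS,\qquad ((\phi,a,b),s)\mapsto(\phi(s),\,as+b).
$$
If $r=(\phi,a,b)$ has $a\neq0$, then $e(\{r\}\times\bA^1)$ is the image of the
section
$$
t\mapsto\bigl(\phi((t-b)/a),\,t\bigr).
$$
Such $r$ are dense in $R$ by the claim, so the whole image of $e$ lies in the
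closure of the union of the sections. This applies in particular to
$e(\{r_0\}\times\bA^1)$, which is dense in $\ell$.
\end{proof}

\begin{rema}
For $a\ne0$, the curve $\phi(\bP^1)$ meets the base curve $\{f=g=0\}$ in $4d-1$
points, counted with multiplicity. These are the multisecant curves described
in \cite[Section 8]{HT}, where their existence is a consequence of the
smoothing argument. The point $\phi_0(\infty)$ corresponds to the node that is
smoothed there. We do not need $W$ to be smooth, or to have the expected
dimension.
\end{rema}

\section{The examples}
\label{sect:examples}

\begin{theo}
\label{theo:dense}
In the setting of Section~\ref{sect:pencil}, suppose that $S_0$ contains
infinitely many smooth rational curves. Then $X(K)$ is Zariski dense in $X$.
\end{theo}

\begin{proof}
Otherwise $X(K)$ lies in a closed subset $D\subset X$ of dimension at most one.
The closure $\overline D\subset\cS$ contains every section. Each irreducible
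component of $\overline D$ dominates $\bA^1$ and has dimension at most two, so
$\overline D\cap S_0$ has dimension at most one. By
Proposition~\ref{prop:limit} it contains infinitely many curves, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:explicit}]
Take $f$ as in \eqref{eq:f}. By Proposition~\ref{prop:special}, both
Lemma~\ref{lemm:generic} and Theorem~\ref{theo:dense} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $k=\bC$, choose $g$ by (B), and let $X$ be the surface of
Theorem~\ref{theo:explicit}. A nonconstant function on $B$ makes $F=k(B)$ a
finite extension of $K$. Since $\bar F=\bar K$, the K3 surface $X_F$ is
non-isotrivial of rank one. The map $X_F\ra X$ is finite and $X_F$ is
irreducible, so proper closed subsets of $X_F$ have proper closed images.
Density of $X(K)$ in $X$ therefore gives density of $X(F)$ in $X_F$.
\end{proof}

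The same proof applies to curves $B$ over any algebraically closed field $k$
of characteristic zero, including $\bar{\bQ}$.

\section{Limitations of the method}
\label{sect:limit}

If $g$ has rational coefficients, then $X$ is defined over $\bQ(t)$ and its
$\bar{\bQ}(t)$-points are dense. However, the dimension count gives no control
over the fields of definition of the sections. We cannot conclude that the
sections defined over a fixed number field are dense, so nothing follows for
K3 surfaces over number fields.

Our pencils pass through an arbitrary quartic of rank one, but they also pass
through a special quartic. Beyond Theorem~\ref{theo:main}, the paper \cite{HT}
proves density of sections for very general pencils of K3 surfaces of degree at
most $18$, and includes a theorem of Coskun and Starr on Calabi-Yau
hypersurfaces. We have not reproved these further statements.

\begin{thebibliography}{99}

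\bibitem{BHT}
F.~Bogomolov, B.~Hassett, and Yu.~Tschinkel,
\emph{Constructing rational curves on K3 surfaces},
Duke Math. J. \textbf{157} (2011), 535--550.

\bibitem{BT}
F.~Bogomolov and Yu.~Tschinkel,
\emph{Density of rational points on elliptic K3 surfaces},
Asian J. Math. \textbf{4} (2000), 351--368.

\bibitem{Ca}
F.~Campana,
\emph{Orbifolds, special varieties and classification theory},
Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem{Cl}
H.~Clemens,
\emph{Homological equivalence, modulo algebraic equivalence, is not finitely
generated},
Publ. Math. IH\'ES \textbf{58} (1983), 19--38.

\bibitem{Go}
T.~Gong,
\emph{On potential density of rational points on hyperk\"ahler varieties},
arXiv:2611.00311.

\bibitem{GH}
P.~Griffiths and J.~Harris,
\emph{On the Noether-Lefschetz theorem and some remarks on codimension-two
cycles},
Math. Ann. \textbf{271} (1985), 31--51.

\bibitem{HarT}
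J.~Harris and Yu.~Tschinkel,
\emph{Rational points on quartics},
Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem{HT}
B.~Hassett and Yu.~Tschinkel,
\emph{Potential density of rational points for K3 surfaces over function
fields},
Amer. J. Math. \textbf{130} (2008), 1263--1278.
Numbering as in arXiv:math/0604222.

\bibitem{Ka}
I.~Karzhemanov,
\emph{One construction of a K3 surface with a dense set of rational points},
arXiv:1102.1873.

\bibitem{MP}
D.~Maulik and B.~Poonen,
\emph{N\'eron-Severi groups under specialization},
Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem{GIT}
D.~Mumford, J.~Fogarty, and F.~Kirwan,
\emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{Te}
T.~Terasoma,
\emph{Complete intersections with middle Picard number $1$ defined over $\bQ$},
Math. Z. \textbf{189} (1985), 289--296.

\bibitem{vL}
R.~van Luijk,
\emph{K3 surfaces with Picard number one and infinitely many rational points},
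Algebra Number Theory \textbf{1} (2007), 1--15.

\end{thebibliography}

\end{document}
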